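\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\xxx}{\mathbf{x}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\al}{\operatorname{al}}
\newcommand{\DEX}{\operatorname{DEX}}
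\newcommand{\ASC}{\operatorname{ASC}}
\newcommand{\DES}{\operatorname{DES}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Bicolored permutations, decreasing tails, and Theta operators at $t=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liao and Zhu graded the bicolored Eulerian quasisymmetric functions by
affine length and expressed the result through Theta operators at $t=0$.
We give a short proof of their two formulas by showing that both sides
change in the same way when one variable is adjoined. For permutations,
this follows by removing a decreasing tail. For the Theta operators, it
follows from the binomial theorem for two $q$-commuting operators.
The proof needs no segmented permutations, no monomial codes, and no
previously known identity for Theta operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

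\subsection{Eulerian quasisymmetric functions}
Shareshian and Wachs \cite{SW} lifted the Eulerian polynomials to
symmetric functions by attaching a fundamental quasisymmetric function
$\FF_{\DEX(\sigma),n}$ to each permutation $\sigma$ of $[n]=\{1,\ldots,n\}$.
Hyatt \cite{Hyatt} carried the construction over to colored permutations.
In the case of two colors, Liao and Zhu \cite{LZ} added a grading by the
length of an associated affine permutation. Their graded functions are
the subject of this paper.

\subsection{Theta operators}
D'Adderio, Iraci, and Vanden Wyngaerd \cite{DIV} defined the operators
$\Theta_g$ in their work on the Delta conjecture and on coinvariant rings.
Products of two of them occur in the Theta conjecture of Interdonato and
Iraci \cite{II}, of which Bai, Gu, Lin, Qiu, and Zhang \cite{BGLQZ} have
recently given a proof. The case $t=0$ was treated earlier by Iraci,
Nadeau, and Vanden Wyngaerd \cite{INV}. Starting from an identity of
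D'Adderio and Romero \cite{DR}, they obtained a recursion for
$\Theta_{e_r}\Theta_{e_u}\Ht_{(k)}|_{t=0}$ and solved it with segmented
Smirnov words. For $k=1$, Zhu \cite{Zhu} has realized this function, up to
$\omega$ and reversal in $q$, by a quotient of a polynomial ring.

\subsection{Main results}
The notation used here is explained in Section~\ref{sec:background}.
Let $n\ge1$ and $k,r,u\ge0$ with $n=k+r+u$, and put
\[
\delta_{n,k,r}\coloneqq\binom n2-\binom{r+1}2-\binom u2 .
\]

\begin{definition}[\cite{LZ}]
For a bicolored permutation $\pi\in\fB_n$ with $k$ bars and $r$
excedances, let $\al(\pi)\coloneqq\ell(f_\pi)-ru$. Summing over all such
$\pi$, set
\[
\Phi_{n,k,r}(\xxx;q)\coloneqq\sum_\pi q^{\al(\pi)}\FF_{\DEX(\pi),n}(\xxx).
\]
The terms in which the value $1$ is unbarred, respectively barred, add up
to $\Phi^{\mathrm{unb}}_{n,k,r}$, respectively $\Phi^{\mathrm{bar}}_{n,k,r}$.
\end{definition}

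We give a new proof of the following two theorems. In both, $t$ is set to
$0$ and $q$ is inverted after the operators have been applied.

\begin{theorem}[Reduced formula, {\cite[Theorem 1.5]{LZ}}]\label{thm:reduced}
If $u\ge1$, then
\[
\Phi^{\mathrm{unb}}_{n,k,r}(\xxx;q)=q^{\delta_{n,k,r}}\,
\omega\Bigl(\bigl(\Theta_{e_r}\Theta_{e_{u-1}}\Ht_{(k+1)}\bigr)
\big|_{t=0,\,q=q^{-1}}\Bigr).
\]
\end{theorem}

\begin{theorem}[Non-reduced formula, {\cite[Theorem 1.7]{LZ}}]\label{thm:full}
With the conventions $\Theta_{e_{-1}}=0$ and $\Ht_{(0)}=1$,
\[
\Phi_{n,k,r}(\xxx;q)=q^{\delta_{n,k,r}}\,
\omega\Bigl(\bigl(\Theta_{e_r}\Theta_{e_{u-1}}\Ht_{(k+1)}
+\Theta_{e_r}\Theta_{e_u}\Ht_{(k)}\bigr)\big|_{t=0,\,q=q^{-1}}\Bigr).
\]
\end{theorem}

The proof in \cite{LZ} first shows that alignments and crossings are
complementary. It then encodes bicolored permutations by Lentfer's codes,
passes to segmented permutations by Lentfer's bijection \cite{Lentfer},
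and applies the main theorem of \cite{INV}.

We replace this chain by a single recursion. Let $a$ and $b$ mark $r$ and
$u$. Each side of the theorems gives a sequence $(G_k)_{k\ge0}$ of power
series in $a,b$, and we check directly that both sequences satisfy
\begin{multline}\label{eq:rec}
G_k(x_1,\ldots,x_L,y)\\
=\sum_{l=0}^k\qb kl y^{k-l}(-ay;q)_l\,(-by;q)_l
\sum_{c\ge0}\frac{(q^l;q)_c}{(q;q)_c}(aby)^c\,G_{l+c}(x_1,\ldots,x_L)
\end{multline}
for all $k,L\ge0$. On the Theta side, \eqref{eq:rec} is the generating
function of the recursion in \cite[Theorem 2.3]{INV}. We do not quote that
result, but derive it in about a page from the definition of
$\Theta_{e_r}$ and the classical eigenoperator of the Macdonald polynomials.

Section~\ref{sec:background} states every fact that we use without proof.
Section~\ref{sec:crossings} rewrites the affine length through ordinary
inversions. Section~\ref{sec:proofs} establishes \eqref{eq:rec} for both
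sides and deduces the theorems. Section~\ref{sec:literature} compares the
steps with earlier work, and Section~\ref{sec:future} poses a problem.

\section{Background}\label{sec:background}

\subsection{Bicolored permutations}
A \emph{bicolored permutation} $\pi\in\fB_n$ is a permutation
$\pi_1\cdots\pi_n$ of $[n]$ in which some entries carry a bar. An
\emph{excedance} is a position $i$ whose entry is unbarred and larger
than $i$. Priming the entries at the excedances produces a word $\pi^D$ in
\emph{primed}, \emph{barred}, and \emph{ordinary} letters, ordered by
\[
1'<\cdots<n'<\overline1<\cdots<\overline n<1<\cdots<n.
\]
The letters $c'$, $\overline c$, and $c$ all have \emph{value} $c$. For a
word $w$ in an ordered alphabet, $\ASC(w)$ and $\DES(w)$ are its ascent and
descent sets, and $\inv(w)=\#\{i<j:w_i>w_j\}$. By definition,
$\DEX(\pi)=\DES(\pi^D)$.

Call a word of length $n$ \emph{admissible} if it uses each value in $[n]$
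once, each primed letter $c'$ is at a position $<c$, and each ordinary
letter $c$ is at a position $\ge c$. Then $\pi\mapsto\pi^D$ is a bijection
from $\fB_n$ to the admissible words of length $n$, and its inverse erases
the primes. We write $r(w)$, $k(w)$, $u(w)$ for the numbers of primed,
barred, and ordinary letters of $w$. The \emph{type word}
$C(w)=C_1\cdots C_n$ has $C_c=\tP$, $\tB$, or $\tN$ according to whether
the value $c$ is primed, barred, or ordinary. The types are ordered by
$\tP<\tB<\tN$.

\subsection{Affine permutations and length}
The affine permutation $f_\pi\colon\ZZ\to\ZZ$ satisfies
$f_\pi(i+n)=f_\pi(i)+n$. Its window $f_\pi(1),\ldots,f_\pi(n)$ is obtained
from $\pi^D$ by reading $c'$, $\overline c$, $c$ as $c-2n$, $c-n$, $c$. The
length of an affine permutation $f$ is the Coxeter length of its translate
of average displacement zero. It is given by Shi's formula
\cite[Proposition 3.1]{BB}:
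\begin{equation}\label{eq:shi}
\ell(f)=\sum_{1\le i<j\le n}
\left|\left\lfloor\frac{f(j)-f(i)}n\right\rfloor\right|.
\end{equation}

\subsection{\texorpdfstring{$q$}{q}-Binomial identities}
Let $(\xi;q)_l=\prod_{i=0}^{l-1}(1-\xi q^i)$. The Gaussian coefficient
$\qb kl$ is taken to be zero unless $0\le l\le k$. It is the sum of
$q^{\inv}$ over the rearrangements of the word $0^{k-l}1^l$, and it
satisfies the $q$-binomial and $q$-Vandermonde identities
\cite[Chapter 3]{Andrews}
\begin{equation}\label{eq:qbin}
(-\xi;q)_l=\sum_d q^{\binom d2}\qb ld\xi^d,
\qquad
\qb{i+j}p=\sum_{c+d=p}q^{d(i-c)}\qb ic\qb jd .
\end{equation}
We put $\binom d2=d(d-1)/2$ for every integer $d$. Euler's series
\[
\EE(\xi)\coloneqq\sum_{c\ge0}\frac{\xi^c}{(q;q)_c}=\frac1{(\xi;q)_\infty}
\]
satisfies $\EE(q\xi)=(1-\xi)\EE(\xi)$. Sch\"utzenberger's binomial theorem
\cite{Sch} states that if $BA=qAB$, then
\begin{equation}\label{eq:sch}
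(A+B)^k=\sum_l\qb klA^lB^{k-l},
\qquad\text{and hence}\qquad
\EE(A+B)=\EE(A)\,\EE(B).
\end{equation}

\subsection{Quasisymmetric functions and the involution
\texorpdfstring{$\omega$}{omega}}
For $S\subseteq[n-1]$, the fundamental quasisymmetric function
$\FF_{S,n}(\xxx)$ is the sum of $x_{i_1}\cdots x_{i_n}$ over
$i_1\le\cdots\le i_n$ with $i_j<i_{j+1}$ for all $j\in S$. The linear map
$\FF_{S,n}\mapsto\FF_{[n-1]\setminus S,n}$ agrees on symmetric functions
with the involution $\omega\colon s_\lambda\mapsto s_{\lambda'}$
\cite[Section 3.6]{LMW}.

\subsection{Modified Macdonald symmetric functions and Theta operators}
\label{subsec:theta}
Square brackets denote plethystic substitution, with $\xxx=x_1+x_2+\cdots$.
The modified Macdonald functions $\Ht_\lambda$ have Schur coefficients in
$\ZZ[q,t]$, and the coefficient of $x_1^{|\lambda|}$ in $\Ht_\lambda$ is
$1$. The specializations $H_\lambda\coloneqq\Ht_\lambda|_{t=0}$ are modified
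Hall--Littlewood functions, and they form a basis of the ring $\Lambda$ of
symmetric functions over $\QQ(q)$. See \cite[Chapter 2]{Haglund}.

For $\lambda\ne\varnothing$, the operator $\Pi$ multiplies $\Ht_\lambda$ by
$\prod(1-q^{j-1}t^{i-1})$, the product being over the cells $(i,j)\ne(1,1)$
of $\lambda$, where $i$ is the row index. For $F$ homogeneous of positive
degree,
\[
\Theta_{e_r}F\coloneqq
\Pi\Bigl(e_r\Bigl[\frac{\xxx}{(1-q)(1-t)}\Bigr]\,\Pi^{-1}F\Bigr),
\]
while $\Theta_{e_0}1=1$ and $\Theta_{e_r}1=0$ for $r>0$ \cite{DIV}.

The matrix expressing the $\Ht_\lambda$ in Schur functions is invertible at
$t=0$, and the eigenvalues of $\Pi$ are nonzero there. Thus none of the
three factors of $\Theta_{e_r}$ has a pole at $t=0$, and we may specialize
them separately. \emph{From now on $t=0$.} In positive degree we then have
\begin{equation}\label{eq:theta0}
\Theta_{e_r}=\Pi\,e_r\Bigl[\frac{\xxx}{1-q}\Bigr]\,\Pi^{-1},
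\qquad
\Pi H_\lambda=(q;q)_{\lambda_1-1}H_\lambda .
\end{equation}

Finally, define operators $D_i$ on $\Lambda$ by
\[
D(z)F=\sum_{i\in\ZZ}z^iD_iF\coloneqq
F\Bigl[\xxx+\frac{1-q}z\Bigr]\sum_{j\ge0}(-z)^je_j(\xxx).
\]
For general $t$, with $(1-q)(1-t)$ in place of $1-q$, the operator $D_0$
multiplies $\Ht_\lambda$ by $1-(1-q)(1-t)\sum_{(i,j)\in\lambda}q^{j-1}t^{i-1}$
\cite[Theorem 1.2]{GHT}. At $t=0$ this reads
\begin{equation}\label{eq:eigen}
D_0H_\lambda=q^{\lambda_1}H_\lambda .
\end{equation}

\section{Inversions and normalized affine length}\label{sec:crossings}

The two lemmas in this section restate facts from
\cite[Propositions 3.10 and 3.12]{LZ} for admissible words, and we prove
them in full. For an admissible word $w$, define
\begin{equation}\label{eq:cr}
\cro(w)\coloneqq\binom{k(w)}2-r(w)+\inv(C(w))-\inv(w).
\end{equation}
Liao and Zhu show that this number counts crossings of chords. We will not
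need that interpretation.

\begin{lemma}\label{lem:length}
If $\pi\in\fB_n$ has $k$ bars and $r$ excedances, then
$\al(\pi)=\delta_{n,k,r}-\cro(\pi^D)$.
\end{lemma}

\begin{proof}
Take two letters of $w=\pi^D$. Let $c$ be the value of the smaller letter
and $d$ that of the larger, and let their types be $\kappa\in\{0,1,2\}$
steps apart. The corresponding window entries differ by $\kappa n+d-c>0$,
which is not a multiple of $n$. So the pair contributes $\kappa$ to
\eqref{eq:shi}, minus $1$ if $c>d$, plus $1$ if the larger letter stands to
the left. The pairs with $c>d$ are the inversions of $C(w)$. Therefore
\[
\ell(f_\pi)=rk+ku+2ru-\inv(C(w))+\inv(w).
\]
Now subtract $ru$ and use $\delta_{n,k,r}=\binom k2-r+rk+ku+ru$.
\end{proof}

For $k\ge1$, let $\WW_k$ be the set of admissible words, of any length,
that have $k$ barred letters and contain $\overline1$.

\begin{lemma}\label{lem:bar}
For $k\ge0$, there is a bijection from $\WW_{k+1}$ to the admissible words
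that have $k$ barred letters and contain the ordinary letter $1$. It
preserves the length, $r$, $\DES$, and $\cro$.
\end{lemma}

\begin{proof}
Let the barred letters be $\overline1<\overline{c_1}<\cdots<\overline{c_k}$,
and replace them respectively by $\overline{c_1}<\cdots<\overline{c_k}<1$.
Admissibility does not restrict the position of any of these letters, so
this is a bijection. The relative order of all letters is unchanged. The
first letter of the type word changes from $\tB$ to $\tN$, which creates
$k$ inversions. In \eqref{eq:cr} this offsets the change from
$\binom{k+1}2$ to $\binom k2$.
\end{proof}

\section{Proofs of the Theta formulas}\label{sec:proofs}

Put $Z_0\coloneqq1$ and, writing $|w|$ for the length of $w$,
\[
Z_k\coloneqq\sum_{w\in\WW_k}a^{r(w)}b^{u(w)}q^{\cro(w)}\,
\FF_{\ASC(w),|w|}(\xxx)\qquad(k\ge1).
\]
Our goal is to show that the coefficient of $a^rb^u$ in $Z_k$ is
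$\Theta_{e_r}\Theta_{e_u}H_{(k)}$.

\subsection{Removing a decreasing tail}
Fix $k\ge1$. A \emph{cut} is a pair $(w,s)$ with $w=w_1\cdots w_n\in\WW_k$,
$0\le s\le n$, and $w_{s+1}>\cdots>w_n$. Its \emph{head} is $w_1\cdots w_s$
and its \emph{tail} is $w_{s+1}\cdots w_n$. Sorting monomials by their
power of the last variable gives
\begin{equation}\label{eq:cuts}
Z_k(x_1,\ldots,x_L,y)=\sum_{\text{cuts }(w,s)}
a^{r(w)}b^{u(w)}q^{\cro(w)}y^{|w|-s}\,
\FF_{\ASC(w_1\cdots w_s),s}(x_1,\ldots,x_L).
\end{equation}

The last letter of an admissible word is never primed. Hence a tail
consists of ordinary letters followed by barred letters. Since the tail
decreases, admissibility forces every ordinary letter of $w$ to have value
at most $s$, with one possible exception: $w_{s+1}$ may be the ordinary
letter $s+1$. Call the cut \emph{plain} if $s\ge1$ and this exception does
not occur. For a plain cut, let
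\begin{itemize}
\item $i$ and $j$ be the numbers of ordinary and barred letters in the tail;
\item $p$ be the number of primed letters of value greater than $s$;
\item $m\coloneqq k-j+p$.
\end{itemize}

\begin{lemma}\label{lem:tail}
The plain cuts with given $i,j,p$ are in bijection with the quadruples
$(v,\alpha,\beta,\gamma)$ in which $v\in\WW_m$ and $\alpha,\beta,\gamma$ are
rearrangements of
\[
\tB^{m-1-i}\tN^i,\qquad \tP^p\tB^{i+j-p},\qquad 0^{k-j}1^j,
\]
respectively. \textup{(}Both sets are empty if an exponent is
negative.\textup{)} The letters of $v$ are in the same relative order as
those of the head, $r(w)=r(v)+p$, $u(w)=u(v)+i$, and
\begin{equation}\label{eq:crchange}
\cro(w)=\cro(v)+\inv(\alpha)+\inv(\beta)+\inv(\gamma)+\binom{p-i}2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The map.}
In the head, keep the ordinary letters and the primed letters of value at
most $s$. There remain $m$ letters, namely $p$ primed and $k-j$ barred ones.
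All kept letters have values in $[s]$, so they leave $m$ values of $[s]$
\emph{free}. The free values are the $i$ ordinary values of the tail and
the barred values of $w$ that lie in $[s]$. In particular, $1$ is free.

Form $v$ from the head by replacing the $m$ remaining letters with the free
values, barred, in the same relative order. No kept letter has moved, so
$v\in\WW_m$. Both the old and the new letters lie above the kept primed
letters and below the kept ordinary ones. Hence $v$ has the relative order
of the head.

Let $\alpha$ list the types in $w$ of the free values other than $1$, from
the smallest value to the largest. Let $\beta$ list the types of
$s+1,\ldots,n$. To obtain $\gamma$, run through the barred letters of $w$
from largest to smallest, writing $0$ for a letter of the head and $1$ for
a letter of the tail.

\emph{The inverse.}
Given a quadruple, put $s=|v|$. Overwrite the $m$ letters $\tB$ of $C(v)$
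with the word $\tB\alpha$, and append $\beta$. This is to be $C(w)$, so it
determines the letters of $w$. Among them $(m-i)+(i+j-p)=k$ are barred,
including $\overline1$. The tail consists of the $i$ new ordinary letters
and the $j$ barred letters selected by $\gamma$, in decreasing order. The
head is $v$ with its barred letters replaced, in the same relative order,
by the $p$ new primed letters and the other $k-j$ barred letters. The new
primed letters have values $>s$ and positions $\le s$. The new ordinary
letters have values $\le s$ and positions $>s$. Thus $w$ is admissible and
$(w,s)$ is a plain cut. The two constructions undo each other.

\emph{The statistic.}
Let $\nu$ count the pairs formed by an ordinary letter of the head and a
larger ordinary letter of the tail. An inversion of $w$ that ends in the
tail starts in the tail, at an ordinary letter of the head, or at a barred
letter of the head. Accordingly,
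\[
\inv(w)-\inv(v)=\binom{i+j}2+\bigl((i+j)u(v)-\nu\bigr)
+\bigl(j(k-j)-\inv(\gamma)\bigr).
\]
In the type word, the overwriting creates $\inv(\alpha)$ inversions and
destroys $\nu$. The word $\beta$ is then appended to a word with $u(v)+i$
letters $\tN$ and $m-i$ letters $\tB$. Thus
\[
\inv(C(w))-\inv(C(v))=\inv(\alpha)-\nu+\inv(\beta)+(i+j)(u(v)+i)+p(m-i).
\]
When these are substituted in \eqref{eq:cr}, both $\nu$ and $u(v)$ cancel.
We find that $\cro(w)-\cro(v)$ equals $\inv(\alpha)+\inv(\beta)+\inv(\gamma)$
plus
\[
\Bigl(\binom k2-j(k-j)\Bigr)
-\Bigl(\binom m2-p(m-1)\Bigr)
+\Bigl(i(i+j)-\binom{i+j}2\Bigr)-pi .
\]
The three brackets equal $\binom{k-j}2+\binom j2$, $\binom{k-j}2-\binom p2$,
and $\binom{i+1}2-\binom j2$. The total is
$\binom p2+\binom{i+1}2-pi=\binom{p-i}2$.
\end{proof}

\begin{example}
Take $w=3'\,\overline5\,6'\,4\mid2\,\overline7\,\overline1$ with $s=4$, so
that $(i,j,p)=(1,2,1)$. The kept letters are $3'$ and $4$, and the free
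values are $1$ and $2$. We get $v=3'\,\overline2\,\overline1\,4$,
$\alpha=\tN$, $\beta=\tB\tP\tB$, and $\gamma=101$. By \eqref{eq:cr},
$\cro(w)=3-2+10-8=3$ and $\cro(v)=1-1+2-1=1$. Equation~\eqref{eq:crchange}
reads $3=1+0+1+1+0$.
\end{example}

\begin{proposition}\label{prop:Z}
The sequence $(Z_k)_{k\ge0}$ satisfies \eqref{eq:rec}.
\end{proposition}

\begin{proof}
Since $(1;q)_c=0$ for $c>0$, the term $l=0$ of \eqref{eq:rec} is
$y^kZ_0=y^k$. This settles $k=0$. For $k\ge1$ we evaluate \eqref{eq:cuts}.

Suppose $s=0$. The only possible ordinary letter is then $1$, which is
excluded because $w$ contains $\overline1$. So
$w=\overline k\cdots\overline2\,\overline1$, $\cro(w)=0$, and this cut
contributes $y^k$.

Suppose $s\ge1$ and $w_{s+1}$ is the ordinary letter $s+1$. It is the
largest letter of $w$, and no larger value is ordinary. It therefore takes
part in exactly $n-s-1$ inversions of $w$, and its type takes part in
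exactly $n-s-1$ inversions of $C(w)$. Delete this letter and lower all
larger values by one. This preserves $\cro$ and the relative order of the
head. It also preserves admissibility, since a lowered primed value still
exceeds $s$. We obtain every plain cut exactly once. Hence these cuts
contribute $by$ times as much as the plain cuts.

By Lemma~\ref{lem:tail}, the right-hand side of \eqref{eq:cuts} is therefore
\begin{equation}\label{eq:raw}
y^k+(1+by)\sum_{i,j,p\ge0}q^{\binom{p-i}2}\qb{m-1}i\qb{i+j}p\qb kj\,
a^pb^iy^{i+j}\,Z_m ,
\end{equation}
where $m=k-j+p$ and $Z_m$ is evaluated at $x_1,\ldots,x_L$.

Expand $\qb{i+j}p$ by \eqref{eq:qbin}, with $p=c+d$. Put $g=i-c$ and
$l=k-j+d$, so that $m=l+c$. Then $\binom{p-i}2+dg=\binom d2+\binom{g+1}2$,
and
\[
\qb kj\qb jd=\qb kl\qb ld,
\qquad
\qb{m-1}i\qb ic=\qb{l+c-1}c\qb{l-1}g ,
\]
because in each case both sides are the same $q$-multinomial coefficient.
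The sum in \eqref{eq:raw} becomes
\[
\sum_{l=1}^k\qb kly^{k-l}
\Bigl(\sum_dq^{\binom d2}\qb ld(ay)^d\Bigr)
\Bigl(\sum_gq^{\binom g2}\qb{l-1}g(qby)^g\Bigr)
\sum_{c\ge0}\qb{l+c-1}c(aby)^cZ_{l+c}.
\]
By \eqref{eq:qbin}, the two brackets are $(-ay;q)_l$ and $(-qby;q)_{l-1}$.
The factor $1+by$ turns the second into $(-by;q)_l$. As
$\qb{l+c-1}c=(q^l;q)_c/(q;q)_c$, this is \eqref{eq:rec}.
\end{proof}

\subsection{A product formula for the Theta operators}
\label{subsec:operators}
All operators below act on $\Lambda$ and are extended linearly to power
series in $a,b,y,\xi$. Put
\[
K\coloneqq D_0,\qquad R\coloneqq-D_1,\qquad TF\coloneqq F[\xxx+y],
\]
and let $E(a)$ be multiplication by $\sum_ra^re_r[\xxx/(1-q)]$.

\begin{lemma}\label{lem:comm}
We have
\[
KR=qRK,\qquad KE(a)=E(a)(K-aR),\qquad TR=(R+yK)T .
\]
Moreover, $H_{(k)}=R^k1$ and $TH_{(k)}=\sum_l\qb kly^{k-l}H_{(l)}$ for all
$k\ge0$.
\end{lemma}

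\begin{proof}
By the definition of $D(z)$,
\[
D(z_1)D(z_2)F=\frac{1-z_2/z_1}{1-qz_2/z_1}\,
F\Bigl[\xxx+\frac{1-q}{z_1}+\frac{1-q}{z_2}\Bigr]
\prod_i(1-z_1x_i)(1-z_2x_i),
\]
with the fraction expanded in powers of $z_2/z_1$. So
$(z_1-qz_2)D(z_1)D(z_2)$ is antisymmetric in $z_1,z_2$. Its coefficient of
$z_1z_2$, which is $D_0D_1-qD_1D_0$, must vanish. The definition also gives
\[
D(z)E(a)=(1+a/z)E(a)D(z),\qquad TD(z)=(1-yz)D(z)T .
\]
The coefficients of $z^0$ and $z^1$, respectively, are the other two
relations.

Since $K1=1$, these relations and \eqref{eq:sch} give
\[
KR^k1=q^kR^k1,\qquad TR^k1=(R+yK)^k1=\sum_l\qb kly^{k-l}R^l1 .
\]
As $R^k1$ is homogeneous of degree $k$, the first equation and
\eqref{eq:eigen} make it a multiple of $H_{(k)}$. By the second, its
coefficient of $x_1^k$ is $1$. Hence $R^k1=H_{(k)}$.
\end{proof}

Now define
\[
\Theta(a)\coloneqq E(a)\,\EE(-aR),\qquad
\Delta(\xi)\coloneqq\EE(\xi K)/\EE(\xi).
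\]
By \eqref{eq:eigen}, we have $\Delta(\xi)H_\lambda=(\xi;q)_{\lambda_1}H_\lambda$.

\begin{lemma}\label{lem:product}
On symmetric functions of positive degree,
$\Theta(a)=\sum_{r\ge0}a^r\Theta_{e_r}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:comm} and \eqref{eq:sch} give
\[
\Delta(\xi)E(a)=E(a)\,\EE(-a\xi R+\xi K)/\EE(\xi)
=E(a)\,\EE(-a\xi R)\,\Delta(\xi).
\]
Apply both sides to $H_\lambda$ with $\lambda\ne\varnothing$. The
coefficient of each power of $a$ is a polynomial in $\xi$. Divide by
$1-\xi$ and set $\xi=1$. In positive degree this turns $\Delta(\xi)$ into
$\Pi$, so $\Pi E(a)H_\lambda=\Theta(a)\Pi H_\lambda$. Now compare with
\eqref{eq:theta0}.
\end{proof}

\begin{proposition}\label{prop:Y}
The sequence $Y_k\coloneqq\Theta(a)\Theta(b)H_{(k)}$, $k\ge0$, satisfies
\eqref{eq:rec}.
\end{proposition}

\begin{proof}
We move $T$ to the right of $\Theta(a)\Theta(b)$. Since
$TE(a)=(-ay;q)_\infty E(a)T$, Lemma~\ref{lem:comm} and \eqref{eq:sch} give
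\begin{equation}\label{eq:TTheta}
T\Theta(a)=\frac{E(a)\,\EE(-aR-ayK)}{\EE(-ay)}\,T=\Theta(a)\Delta(-ay)T .
\end{equation}
Next, $K\EE(-bR)=\EE(-qbR)K=\EE(-bR)(1+bR)K$. With $U\coloneqq R(1-K)$, it
follows that
\[
K\Theta(b)=E(b)(K-bR)\EE(-bR)=\Theta(b)(K-bU).
\]
Since $KU=qUK$, another use of \eqref{eq:sch} gives
$\Delta(\xi)\Theta(b)=\Theta(b)\,\EE(-b\xi U)\Delta(\xi)$. Take $\xi=-ay$
and use \eqref{eq:TTheta} twice:
\[
T\,\Theta(a)\Theta(b)=\Theta(a)\Theta(b)\,\EE(abyU)\,\Delta(-ay)\Delta(-by)\,T .
\]
Apply this to $H_{(k)}$ and read the right-hand side from right to left.
The operator $T$ produces $\sum_l\qb kly^{k-l}H_{(l)}$. The two operators
$\Delta$ multiply $H_{(l)}$ by $(-ay;q)_l(-by;q)_l$. Finally,
$UH_{(l)}=(1-q^l)H_{(l+1)}$, so $U^cH_{(l)}=(q^l;q)_cH_{(l+c)}$. Setting
$x_i=0$ for $i>L$ now gives \eqref{eq:rec}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorems~\ref{thm:reduced} and \ref{thm:full}]
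The coefficients of $a^rb^u$ in $Z_k$ and $Y_k$ are homogeneous of degree
$k+r+u$. In zero variables, both series therefore equal $1$ if $k=0$ and
$0$ otherwise. By Propositions~\ref{prop:Z} and \ref{prop:Y} and induction
on $L$, they agree in $L$ variables for all $k$ and $L$. Hence $Z_k=Y_k$,
and in particular $Z_k$ is symmetric.

Take the coefficient of $a^rb^u$, use Lemma~\ref{lem:product}, and apply
$\omega$, which replaces ascent sets by descent sets. For $k\ge1$ and
$n=k+r+u$ we obtain
\begin{equation}\label{eq:final}
\sum_{\substack{w\in\WW_k\\ r(w)=r,\ u(w)=u}}q^{\cro(w)}\FF_{\DES(w),n}
=\omega\bigl(\Theta_{e_r}\Theta_{e_u}H_{(k)}\bigr).
\end{equation}

The value $1$ is never primed, so it is unbarred in $\pi$ exactly when
$\pi^D$ contains the ordinary letter $1$. Let $k\ge0$ and $u\ge1$. By
Lemma~\ref{lem:bar}, the sum of $q^{\cro(\pi^D)}\FF_{\DEX(\pi),n}$ over the
permutations counted by $\Phi^{\mathrm{unb}}_{n,k,r}$ is the left-hand side
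of \eqref{eq:final} with $(k+1,u-1)$ in place of $(k,u)$. Replace $q$ by
$q^{-1}$ and multiply by $q^{\delta_{n,k,r}}$. By Lemma~\ref{lem:length},
the result is Theorem~\ref{thm:reduced}.

For $k\ge1$, the same substitution in \eqref{eq:final} itself shows that
$\Phi^{\mathrm{bar}}_{n,k,r}$ is the second summand in
Theorem~\ref{thm:full}. If $k=0$, then $\Phi^{\mathrm{bar}}_{n,k,r}=0$, and
$\Theta_{e_r}\Theta_{e_u}1=0$ because $r+u=n\ge1$. If $u=0$, there is no
ordinary letter, so $\Phi^{\mathrm{unb}}_{n,k,r}=0$, in agreement with
$\Theta_{e_{-1}}=0$. Adding the two parts proves Theorem~\ref{thm:full} in
all cases.
\end{proof}

\section{Related recursions and identities in the literature}
\label{sec:literature}

The plan of comparing two sides by removing the last variable is the one
that \cite{INV} follows for Smirnov words. The rearrangement of
\eqref{eq:raw} uses the same two $q$-binomial identities as
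\cite[Section 2]{INV}. The new step is Lemma~\ref{lem:tail}, which lets the
plan be carried out on bicolored permutations themselves. Its free values
correspond to the unused values in the left-to-right scan of
\cite[Section 4.2]{LZ}. Barring them turns an intermediate state of that
scan into a smaller bicolored permutation, so no code is needed. The head
keeps its relative order, so descent sets need no separate analysis.

The identities of Section~\ref{subsec:operators} have known counterparts
for general $t$. Lemma~\ref{lem:product} is a form at $t=0$ of the five-term
relation of Garsia and Mellit \cite[Theorem 1.1]{GM}.
Equation~\eqref{eq:TTheta} is the specialization of
\cite[Theorem 4.2]{DR}, which is derived there from that relation. The
commutation rules for $D(z)$ are standard (see \cite{GHT,GM}), and the
antisymmetry in the proof of Lemma~\ref{lem:comm} is the exchange relation
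for Jing's Hall--Littlewood vertex operators \cite{Jing}. The simplification
here is that at $t=0$ the operators $D_0$ and $D_1$ $q$-commute. Everything
we need then follows from \eqref{eq:sch}, which replaces the passage from
\cite{GM} through \cite[Theorem 8.2]{DR} to \cite[Theorem 2.3]{INV}.

\section{Future directions}\label{sec:future}

Our argument depends on $t=0$, where the eigenvalue \eqref{eq:eigen} sees
only the first row of $\lambda$.

\begin{problem}
Find a set of affine permutations with two statistics that gives the
fundamental expansion of $\Theta_{e_r}\Theta_{e_u}\Ht_{(k)}$ for general
$t$ and recovers \eqref{eq:final} at $t=0$.
\end{problem}

\begin{thebibliography}{BGLQZ26}

\bibitem[And76]{Andrews}
G.~E. Andrews, \emph{The theory of partitions}, Addison-Wesley, 1976.

\bibitem[BGLQZ26]{BGLQZ}
H.~Bai, F.~Gu, Z.~Lin, D.~Qiu, and M.~Zhang,
\emph{A proof of the Theta conjecture}, arXiv:2611.12451.

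\bibitem[BB96]{BB}
A.~Bj\"orner and F.~Brenti, \emph{Affine permutations of type $A$},
Electron. J. Combin. \textbf{3} (1996), no.~2, R18.

\bibitem[DIV21]{DIV}
M.~D'Adderio, A.~Iraci, and A.~Vanden Wyngaerd,
\emph{Theta operators, refined Delta conjectures, and coinvariants},
Adv. Math. \textbf{376} (2021); arXiv:1906.02623.

\bibitem[DR23]{DR}
M.~D'Adderio and M.~Romero, \emph{New identities for Theta operators},
Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2012.06402.

\bibitem[GHT99]{GHT}
A.~M. Garsia, M.~Haiman, and G.~Tesler,
\emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients},
S\'em. Lothar. Combin. \textbf{42} (1999), B42m.

\bibitem[GM19]{GM}
A.~Garsia and A.~Mellit, \emph{Five-term relation and Macdonald polynomials},
J. Combin. Theory Ser. A \textbf{163} (2019); arXiv:1604.08655.

\bibitem[Hag08]{Haglund}
J.~Haglund, \emph{The $q,t$-Catalan numbers and the space of diagonal
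harmonics}, University Lecture Series 41, Amer. Math. Soc., 2008.

\bibitem[Hya12]{Hyatt}
M.~Hyatt, \emph{Eulerian quasisymmetric functions for the type B Coxeter
group and other wreath product groups}, Adv. in Appl. Math. \textbf{48} (2012).

\bibitem[II26]{II}
G.~Interdonato and A.~Iraci, \emph{The Theta Conjecture}, arXiv:2609.17744.

\bibitem[INV24]{INV}
A.~Iraci, P.~Nadeau, and A.~Vanden Wyngaerd,
\emph{Smirnov words and the Delta conjectures},
Adv. Math. \textbf{452} (2024); arXiv:2312.03956.

\bibitem[Jin91]{Jing}
N.~Jing, \emph{Vertex operators and Hall--Littlewood symmetric functions},
Adv. Math. \textbf{87} (1991), 226--248.

\bibitem[Len25]{Lentfer}
J.~Lentfer, \emph{A conjectural basis for the $(1,2)$-bosonic-fermionic
coinvariant ring}, Algebr. Comb. \textbf{8} (2025).

\bibitem[LZ26]{LZ}
H.-C. Liao and H.~Zhu, \emph{Bicolored Eulerian quasisymmetric functions,
affine lengths, and Theta operators}, arXiv:2610.19363.

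\bibitem[LMW13]{LMW}
K.~Luoto, S.~Mykytiuk, and S.~van Willigenburg,
\emph{An introduction to quasisymmetric Schur functions}, Springer, 2013.

\bibitem[Sch53]{Sch}
M.-P. Sch\"utzenberger, \emph{Une interpr\'etation de certaines solutions de
l'\'equation fonctionnelle $F(x+y)=F(x)F(y)$},
C. R. Acad. Sci. Paris \textbf{236} (1953), 352--353.

\bibitem[SW10]{SW}
J.~Shareshian and M.~L. Wachs, \emph{Eulerian quasisymmetric functions},
Adv. Math. \textbf{225} (2010); arXiv:0812.0764.

\bibitem[Zhu26]{Zhu}
H.~Zhu, \emph{A family of algebras that connects positroids, the Theta
conjecture, the Delta conjecture, and Eulerian quasisymmetric functions},
arXiv:2610.21894.

\end{thebibliography}

\end{document}
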